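# A short proof of Heyman's dual basis theorem for the Bar-Natan–Russell skein module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heyman constructed the dual of the Russell basis by five recursive rules involving Jones–Wenzl projectors. We show that all five come from one identity about undotted matchings, and we prove that identity by evaluating a polynomial at one point. The proof also gives the exact signs. Four of the printed rules need a restriction on where they are applied. We find the exact restriction and show that the construction survives it. The same polynomials give a short proof of Heyman's theorem on bimodule maps.

## 1. The theorem

### Definitions

A *diagram* is a crossingless matching of the points $1,\dots,2n$ with at most one dot on each arc. Russell's module $\mathcal R_n$ [R] is spanned by diagrams, subject to two relations. Take two matchings that differ only in having arcs $(i,j),(k,l)$ and $(i,l),(j,k)$ respectively, and dot their common arcs identically.

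- *Type I.* The sum of the two ways of dotting exactly one of the two arcs is the same for both matchings.
- *Type II.* The two diagrams with both arcs dotted are equal.

A diagram is *standard* if no dotted arc is nested inside another arc. The standard diagrams $m$ form the *Russell basis*, and $m^*$ denotes the dual basis. Coefficients are rational until §5.

Planar tangles act on diagrams by stacking. A plain circle counts $2$, while a dotted circle or a strand with two dots counts $0$. Let $U_i$ be the cap–cup tangle at $i,i+1$. The Jones–Wenzl projector on an interval $I$, at $q=-1$, is
$$p_I=\frac1{|I|!}\sum_{\sigma\in S_I}T_\sigma ,$$
where $T_\sigma$ is the product of the elements $1-U_i$ along a reduced word for $\sigma$ [H, §2.3.2]. Attaching this projector to the picture of a functional $\lambda$ gives $\lambda\circ p_I$.

Heyman's form $\langle d,u\rangle$ glues $d$ to the mirror image of $u$, whose dots are renamed X. It is a product over the resulting circles. An unmarked circle contributes $2$, a marked circle on which dots and X's alternate contributes $1$, and any other circle contributes $0$.

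We record a standard diagram as a word. Write $L$ and $R$ at the left and right ends of undotted arcs, and $D$ at both ends of dotted arcs. The $D$'s are joined in consecutive pairs, and no $D$ lies inside an undotted arc. Put $N_a=L^aR^a$, a nest of $a\ge0$ arcs. Finally, set
$$r(m)=1+\nu(m)-\delta(m),$$
where $\nu$ counts occurrences of $LR$, and $\delta$ counts undotted arcs with an end at $1$ or $2n$. This is Heyman's $r$, since her $k-\gamma$ equals $\nu$.

**Theorem 1.**

**(a)** Let $m=A\,N_aD^cN_b\,B$ be standard, where $A,B$ are words, not necessarily balanced. Let $I$ be the interval occupied by the middle letters $R^aD^cL^b$. If $c=0$ or $A$ is empty, then
$$m^*=(-1)^{b(a+c)}\binom{a+b+c}{b}\,(A\,N_{a+b}D^c\,B)^*\circ p_I. \tag{1}$$
If $c=0$ or $B$ is empty, then
$$m^*=(-1)^{a(b+c)}\binom{a+b+c}{a}\,(A\,D^cN_{a+b}\,B)^*\circ p_I. \tag{2}$$

**(b)** If $r(m)>1$, then one of Heyman's five rules, in an instance covered by (a), expresses $m^*$ in terms of some $m'^*$ with $r(m')=r(m)-1$.

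**(c)** If $r(m)=1$, then $m=N_aD^cN_b$ and
$$m^*=\frac{c+1}{a+b+c+1}\,\langle\,\cdot\,,m\rangle\circ p_I .$$

Thus every $m^*$ is an explicit scalar times a single picture with $r(m)$ projectors.

The five rules of [H, Theorem 3.2.4] translate as follows.

| Rule | $a$ | $c$ | $b$ | Formula |
|---|---|---|---|---|
| 1 | $y_i$ | $0$ | $x_{i+1}$ | (1) |
| 2a | $x_i$ | $2\alpha$ | $y_{i+\alpha+1}$ | (1) |
| 3a | $x_i$ | $2\alpha+1$ | $y_{i+\alpha+1}-1$ | (1) |
| 2b | $x_i$ | $2\alpha$ | $y_{i+\alpha+1}$ | (2) |
| 3b | $x_i-1$ | $2\alpha+1$ | $y_{i+\alpha+1}$ | (2) |

As in Heyman's proof, a missing nest at an end of the word has size $0$.

Her theorem asserts that every dual basis element with $r>1$ can be constructed inductively by one of these rules. This is part (b). Our statement corrects the printed one in two respects.

- The printed rules omit the signs. Her key lemma is stated only up to sign.
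- The printed rules 2 and 3 do not require $A$ (respectively $B$) to be empty. For $c>0$ they are false whenever this requirement fails, even up to a scalar (§4).

So Theorem 1 contains the whole construction, and every instance of the printed rules that is true.

### Previous work and what is new

The undotted recursion is due to Khovanov [K1]; see [FKK, Theorem 3.4], and [C] for a recent account of the bases involved. The only proof of the dotted theorem that I know is Heyman's. It derives a family of dotted projector identities by iterating Wenzl's recursion. It then proves the rules case by case, in a simultaneous induction with a lemma on absorbing projectors.

The proof below needs neither Wenzl's recursion, nor dotted projector identities, nor absorption. Part (a) uses no induction on diagrams. The main new observation is that, once the dotted arcs are opened and led to the side, rules 2 and 3 become rule 1. We prove rule 1 directly and do not assume Khovanov's theorem.

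The tools are standard. The polynomials of §2 are two-row Specht polynomials, used for this module in [RT] and, in another form, in [HRW]. Leading free strands to the side is a familiar Temperley–Lieb device, and a two-sided version appears for another purpose in [H, Chapter 4]. The first half of Lemma 3 is a planarity argument of the kind Heyman uses.

## 2. Diagrams as polynomials

Every arc joins an odd point to an even point. For any diagram $d$, put
$$f_d=\prod_{\text{undotted arcs of }d}\bigl(z_{\text{odd end}}-z_{\text{even end}}\bigr).$$
Write $z_S=\prod_{i\in S}z_i$. Expanding the product, the coefficient of $z_S$ is
$$[z_S]f_d=\begin{cases}(-1)^{\#\{\text{even elements of }S\}}&\text{if $S$ consists of one end of each undotted arc,}\\ 0&\text{otherwise.}\end{cases} \tag{3}$$
For standard $m$, let $\rho(m)$ be the set of positions of the letter $R$.

**Lemma 2.** The standard diagrams form a basis of $\mathcal R_n$, and $d\mapsto f_d$ is a well-defined injective linear map on $\mathcal R_n$. Under this map, $p_I$ becomes averaging over permutations of the variables indexed by $I$.

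*Proof.* Type II is clearly respected. Type I is the identity
$$(z_i-z_j)+(z_k-z_l)=(z_i-z_l)+(z_k-z_j).$$
Applying a relation to an inner dotted arc and the arc immediately enclosing it lowers the total nesting depth of the dots. Hence standard diagrams span.

The set $\rho(m)$ determines $m$: reading from the left, join each $R$ to the nearest unmatched point before it. Also, $z_{\rho(m)}$ is the unique monomial of $f_m$ with largest index sum. So, with standard diagrams ordered by that sum,
$$\text{the matrix }\bigl([z_{\rho(u)}]f_m\bigr)_{u,m}\text{ is triangular with diagonal entries }\pm1. \tag{4}$$
This gives independence and injectivity.

It remains to show that $f_{U_id}=f_d-s_if_d$, where $s_i$ swaps $z_i$ and $z_{i+1}$. If $(i,i+1)$ is an arc, both sides are $2f_d$ when it is undotted and $0$ when it is dotted. Otherwise write $\{i,i+1\}=\{j,k\}$ with $j$ odd, and let $j',k'$ be the partners of $j,k$. If both arcs are undotted, use
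$$(z_j-z_{j'})(z_{k'}-z_k)-(z_k-z_{j'})(z_{k'}-z_j)=(z_j-z_k)(z_{k'}-z_{j'}).$$
If exactly one is undotted, $1-s_i$ turns its factor into $z_j-z_k$, as required. If both are dotted, both sides vanish. ∎

## 3. Proof of Theorem 1

### One identity without dots

**Lemma 3.** Let $m=A\,N_aN_b\,B$ and $m'=A\,N_{a+b}\,B$ be undotted, and let $I$ be the interval occupied by the middle letters $R^aL^b$ of $m$. For every undotted $d$,
$$m'^*(p_Id)=\begin{cases}(-1)^{ab}\binom{a+b}{b}^{-1}&\text{if }d=m,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Let $P$ be the $a$ points just before $I$, and $Q$ the $b$ points just after it. Suppose that $m'$ occurs in $p_Id$.

No arc of $d$ has both ends in $I$, since $f_d$ would then be antisymmetric in those ends and would average to zero. An arc of $d$ with no end in $I$ persists in every term of $p_Id$, so it is an arc of $m'$. If such an arc meets $P\cup Q$, it therefore runs from $P$ to $Q$. That is impossible: it would enclose $I$ and the $a+b$ partners of the points of $I$, but it encloses at most $a+b-2$ points outside $I$.

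So $d$ joins all $a+b$ points of $P\cup Q$ to $I$. By planarity these arcs form $N_aN_b$. The other arcs of $d$ are arcs of $m'$, so $d=m$.

To find the coefficient, discard the arcs of $A$ and $B$, which the projector does not touch. Evaluate at
$$z_1=\dots=z_{a+b}=1,\qquad z_{a+b+1}=\dots=z_{2a+2b}=0 .$$
For undotted $u$, the value of $f_u$ is nonzero only if every arc crosses the middle, that is, only if $u=m'$. Hence the coefficient is the value of $p_If_m$ divided by the value of $f_{m'}$.

The interval $I$ contains $b$ ones and $a$ zeros. A permuted polynomial $\sigma f_m$ is nonzero at our point exactly when the $a$ partners of $P$ receive the zeros. This happens for a fraction $\binom{a+b}{b}^{-1}$ of the permutations. In that case every left end receives $1$ and every right end receives $0$, so the value is $(-1)^{\#\{\text{even left ends of }m\}}$. The value of $f_{m'}$ is the same expression for $m'$. Passing from $m$ to $m'$ shifts $b$ left ends by $a$ places, so the ratio of the signs is $(-1)^{ab}$. ∎

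### Removing the dots

Let $d$ be standard with $h$ letters $D$. Define an undotted matching $\hat d$ by adding $h$ new points on the left and joining them to the ends of the former dotted arcs. As a word,
$$\hat d=L^h\cdot(d\text{ with every }D\text{ replaced by }R).$$
The interval $I$ still refers to the same old points.

**Lemma 4.** If $d$ and $u$ are standard and each has $h$ letters $D$, then $u^*(p_Id)=\hat u^*(p_I\hat d)$.

*Proof.* The matchings $\hat d$ are exactly the undotted matchings with no arc between two new points. Let $\pi$ close off the new points with $h/2$ adjacent dotted caps. Then $\pi\hat d=d$. Every other undotted matching has an arc between two adjacent new points, and $\pi$ turns this arc into a dotted circle or part of a strand with two dots. So $\pi$ kills that matching.

Thus $u^*\circ\pi=\hat u^*$ on undotted matchings. Finally, $\pi$ commutes with $p_I$, because they are attached at disjoint sets of points. ∎

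### Proof of (a)

Put $m'=A\,N_{a+b}D^c\,B$, and let $h$ be the number of $D$'s in $m$. Both sides of (1) vanish on standard diagrams with a different number of $D$'s. By Lemma 4, it therefore suffices to compute $\widehat{m'}^{\,*}(p_I\hat d)$.

If $c=0$, then $\widehat{m'}$ comes from $\hat m$ by replacing $N_aN_b$ with $N_{a+b}$, and Lemma 3 gives (1).

If $A$ is empty, let $\tilde B$ be $B$ with every $D$ replaced by $R$. Since $h\ge c$,
$$\hat m=L^{h-c}\,N_{a+c}N_b\,\tilde B,\qquad \widehat{m'}=L^{h-c}\,N_{a+b+c}\,\tilde B .$$
Lemma 3, with $a+c$ in place of $a$, gives (1).

Formula (2) is the left–right mirror image of (1). ∎

### Proof of (b)

We always have $r\ge1$, because the arcs counted by $\delta$ are not nested in each other and each spans an occurrence of $LR$. A word of the form $N_aD^cN_b$ has $r=1$. Suppose that $m$ is not of this form.

*Case 1: $m$ contains $RL$.* Choose an occurrence enclosed by as many undotted arcs as possible. The two arcs ending at these letters enclose no $RL$, so each bounds a nest. Thus $m=A\,N_aN_b\,B$ with $a,b\ge1$ and $AB$ nonempty. Rule 1 lowers $\nu$ by one and preserves $\delta$.

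*Case 2: $m$ contains no $RL$.* Then $m$ consists of nests separated by runs of $D$'s. So $m=N_aD^cN_b\,B$ with $b,c\ge1$ and $B$ beginning with $D$. Apply (1) with $A$ empty. This is rule 2a if $c$ is even and rule 3a if $c$ is odd. If $a>0$, it lowers $\nu$ by one and preserves $\delta$. If $a=0$, it preserves $\nu$ and raises $\delta$ by one.

In both cases $r$ drops by one. This proves (b). It also shows that $r(m)=1$ only when $m=N_aD^cN_b$. ∎

### Proof of (c)

Give polynomials the inner product $(\,,\,)$ in which monomials are orthonormal. We first check that
$$\langle d,u\rangle=(f_d,f_u). \tag{5}$$
By (3), the right side counts the sets $S$ that occur in both polynomials. Such a set is chosen independently on each circle of the glued picture. It must contain exactly one end of each unmarked arc and neither end of a marked arc.

An unmarked circle allows two choices. A marked circle allows one choice if consecutive marked arcs are always separated by an even number of arcs, and none otherwise. Arcs of $d$ and $u$ alternate around the circle, so this condition says that dots and X's alternate. This proves (5).

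Now let $m=N_aD^cN_b$. Put $k=a+b$, and let $J$ be the complement of $I$, so that $|J|=k$ and $|I|=k+c$. Every undotted arc of $m$ joins $J$ to $I$. Expanding and averaging gives
$$p_If_m=\pm\sum_{j=0}^k(-1)^j\binom{k+c}{j}^{-1}e_{k-j}(J)\,e_j(I),$$
where $e_j(I)$ is the elementary symmetric polynomial in the variables indexed by $I$.

This polynomial is homogeneous of degree $k$, symmetric in $I$, and symmetric in $J$. Hence $\langle p_Id,m\rangle=(f_d,p_If_m)$ vanishes unless $d$ has exactly $k$ undotted arcs, all joining $J$ to $I$. For standard $d$ this forces $d=m$. The remaining value is
$$(p_If_m,p_If_m)=\sum_{j=0}^k\frac{\binom kj}{\binom{k+c}j}=\binom{k+c}{c}^{-1}\sum_{j=0}^k\binom{k+c-j}{c}=\frac{k+c+1}{c+1}.$$
This completes the proof of Theorem 1. ∎

By (5) and Lemma 2, the form $\langle\,,\,\rangle$ is also positive definite, as conjectured in [H, §3.1.1].

## 4. The restriction in (a) is necessary

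This section is not used in the proof. Consider
$$m=LR\,LR\,DLRD=(1^0,1^0;1^0,1^0;2^1,2^1).$$
The printed rule 3a with $i=2$ would make $m^*$ a multiple of $m'^*\circ p_{\{4,5,6\}}$, where $m'=LR\,LLRR\,DD$. We have
$$p_{\{4,5,6\}}=1-\tfrac23(U_4+U_5)+\tfrac13(U_4U_5+U_5U_4).$$
Apply this to $d=LLLRRR\,DD$. Only the term $U_4U_5$ produces $m'$. So $m'^*(p_{\{4,5,6\}}d)=\tfrac13$, whereas $m^*(d)=0$.

The same failure occurs in general.

**Proposition 5.** If $b,c\ge1$ and $A$ is nonempty, the right side of (1) is not a multiple of $m^*$. The mirror statement holds for (2).

*Proof.* No $D$ lies inside an undotted arc, so $A$ ends in $D$ or $R$. Thus $\hat m=C\,(R\,N_aR^cN_b)\,\tilde B$, where $C$ includes all the new points. Let $W$ be the bracketed interval, and define a standard diagram $d\ne m$ by
$$\hat d=C\,(N_{a+1}R^cN_{b-1}R)\,\tilde B .$$
By Lemma 4, it suffices to show that $\widehat{m'}=C\,(R\,N_{a+b}R^c)\,\tilde B$ occurs in $p_I\hat d$.

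Discard the arcs with no end in $W$, which are the same in both matchings. This replaces $C$ by $L^{c+1}$ and deletes $\tilde B$. Take the coefficient of the product of the first $c+1$ variables. Then set the first $a+b+1$ variables of $W$ to $1$ and the rest to $0$.

An undotted matching survives this operation only if its first $c+1$ points are joined to $W$ and its other $a+b$ arcs all join a one to a zero. The only such matching is $\widehat{m'}$.

A term $\sigma f_{\hat d}$ survives exactly when the right ends of $N_{a+1}$ receive zeros and the left ends of $N_{b-1}$ receive ones. All surviving terms have the same nonzero value. Some term survives, because $I$ contains $a+c\ge a+1$ zeros and $b$ ones. Hence $\widehat{m'}$ occurs in $p_I\hat d$. ∎

## 5. The bimodule theorem

The triangularity (4) also gives a short proof of the main result of the last chapter of [H]. We work over $\mathbb Z$; the argument is unchanged over any commutative ring.

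Let $H^n$ be Khovanov's arc ring, built from $\mathcal A=\mathbb Z[X]/(X^2)$. We use the fact that Khovanov's construction $\mathcal F$ is a 2-functor [K2]. It sends the identity tangle $\mathrm{Vert}_{2n}$ to $H^n$, composition of flat tangles to tensor product of bimodules, and cobordisms to bimodule maps.

Let $T_1,T_2$ be flat tangles with $2n$ top endpoints and the same bottom endpoints. Let $\mathrm{BN}(T_1,T_2)$ be the module of dotted cobordisms modulo the Bar-Natan relations. Let $x_i$ be $(-1)^{i+1}$ times a dot at the $i$th top endpoint, and write
$$E(t)=\prod_i(1+tx_i)=\sum_k e_kt^k .$$

**Theorem 6** ([H, Theorem 6.2.10]). The map
$$\phi:\mathrm{BN}(T_1,T_2)\to\mathrm{Hom}(\mathcal F(T_1),\mathcal F(T_2))$$
is surjective, with kernel $\sum_{k\ge1}e_k\,\mathrm{BN}(T_1,T_2)$. Only those $k$ not exceeding the number of through-strands of $T_1$ are needed.

The $x_i$ commute with all cobordisms, so summing over $T_1,T_2$ gives Heyman's two-sided ideal. Her proof uses Khovanov's topological computation of the center $Z(H^n)$ [K3] and a calculation of an intersection of ideals. Steps 1 and 2 replace both. Step 2 is a straightening argument from [K3], and Step 3 is Heyman's reduction.

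*Proof.* First let $T_1=T_2=\mathrm{Vert}_{2n}$. By neck cutting, $\phi$ is then a map $\mathbb Z[x_1,\dots,x_{2n}]/(x_i^2)\to Z(H^n)$.

*Step 1: the elements $\phi(x_{\rho(m)})$ form a basis of $Z(H^n)$.* A central element has the form $\zeta=\sum_u\zeta_u$. Here $u$ runs over undotted matchings, and $\zeta_u\in{}_uH^n_u=\mathcal A^{\otimes n}$ has one tensor factor for each arc. For a diagram $d$ with underlying matching $u$, let $\lambda_\zeta(d)$ be the coefficient in $\zeta_u$ of the monomial with $X$ on exactly the undotted arcs. These numbers determine $\zeta$.

Suppose $u$ and $v$ differ in two arcs as in Russell's relations. Then $\zeta$ commutes with $1\otimes\dots\otimes1\in{}_uH^n_v$. This says that $\zeta_u$ and $\zeta_v$ agree after the two corresponding tensor factors are multiplied together. Comparing the coefficients of $X$ and of $1$ in the merged factor shows that $\lambda_\zeta$ respects Types I and II. So $\zeta\mapsto\lambda_\zeta$ embeds $Z(H^n)$ in $\mathrm{Hom}(\mathcal R_n,\mathbb Z)$.

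By (3), $\lambda_{\phi(x_S)}(d)=[z_S]f_d$. By (4), the functionals obtained from the sets $S=\rho(m)$ already form a basis of $\mathrm{Hom}(\mathcal R_n,\mathbb Z)$. This proves the claim.

*Step 2: the kernel.* The two ends of any arc contribute $(1+tX)(1-tX)=1$ to $E(t)$. So $\phi(e_k)=0$ for $k\ge1$. It remains to show that the $x_{\rho(m)}$ span modulo these $e_k$.

Modulo them, for any set $J$ of points,
$$\prod_{i\in J}(1+tx_i)=\prod_{i\notin J}(1-tx_i).$$
Hence $e_s(J)=0$ whenever $J$ omits fewer than $s$ points.

If $S$ is not of the form $\rho(m)$, the matching procedure in Lemma 2 fails at some point $2s-1$, and $S_1=S\cap[1,2s-1]$ has $s$ elements. Take $J=S_1\cup[2s,2n]$. Multiplying $e_s(J)=0$ by $x_{S\setminus S_1}$ expresses $x_S$ in terms of monomials with larger index sum. Repeating this proves the spanning claim.

*Step 3: arbitrary tangles.* The product $E(t)$ can be formed at any generic horizontal level of a tangle, with the same result. Indeed, passing a cup or cap inserts or deletes $(1+tX)(1-tX)$ and preserves the other signs. After an isotopy, some level meets only the through-strands, once each. This proves the last sentence of the theorem.

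A flat tangle and its reflection are biadjoint by bending cobordisms [K4]. Bending $T_2$ reduces the problem to a pair $(T,\mathrm{Vert}_{2n})$. Removing a circle of $T$ by neck cutting splits the Hom space into two copies of the one without that circle. If $T$ has no circles and is not $\mathrm{Vert}_{2n}$, then $T=\cup\,T'$ for an elementary cup $\cup$, with reflection $\cap$. Bending twice gives
$$\mathrm{Hom}(\cup\,T',\mathrm{Vert}_{2n})\cong\mathrm{Hom}(T',\cap)\cong\mathrm{Hom}(T'\cup,\mathrm{Vert}_{2n-2}).$$

All these isomorphisms are given by attaching fixed cobordisms. They therefore hold both for $\mathrm{BN}$ and for bimodules, and they commute with $\phi$. They commute with the $e_k$ because $E(t)$ does not depend on the level. Induction on $n$ reduces the theorem to Steps 1 and 2. ∎
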